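\documentclass[prb, aps, floatfix, reprint, amssymb, amsmath]{revtex4-1}

\usepackage{times}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\asi{{\it a}-Si}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Invisible and visible restructuring of voids in small-angle
scattering from amorphous silicon: An analytical study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of amorphous silicon ({\asi}) suggest that annealing can
reshape a void while changing its small-angle x-ray scattering (SAXS)
only slightly. We prove that the change can be exactly zero. A single
connected void, differing from the simulated ellipsoid only in its surface
layer, can be restructured continuously, with any number of independent
parameters, while its orientationally averaged intensity stays fixed at
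every wave vector. Arbitrarily close to any centrosymmetric convex void,
we also construct uncountably many non-congruent, smooth, convex voids with
one common intensity. For atomistic networks without symmetry, any 33
displacement modes contain a path across their full range on which the
truncated structure factor varies by less than $6\times10^{-9}$ for
$k\le1$~{\AA}$^{-1}$. Finally, we show that some non-spherical voids admit
no invisible restructuring: a prolate spheroid of sufficiently small
eccentricity is determined by its intensity among all bounded shapes.
\end{abstract}
\maketitle

\section{Introduction}

Nanometer-size voids have been part of the structural picture of
amorphous silicon ({\asi}) since the diffraction work of Moss and
Graczyk,\cite{Moss} and small-angle x-ray scattering (SAXS) is a principal
means of observing them.\cite{Williamson} Using models of 262\,400 atoms,
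Paudel {\it et al.}\cite{PRB2018} found that SAXS responds more to the size
of voids than to their shape. Paudel, Atta-Fynn, Drabold, and
Biswas\cite{Source} then annealed ellipsoidal voids with semi-axes of 3, 6,
and 12~{\AA}. Surface atoms moved by up to 1.6~{\AA}, yet the intensity
$I(k)$ changed little, and the authors concluded that restructuring need
not show in a one-dimensional scattering curve. A later first-principles
study treated hydrogen-rich voids.\cite{Nanoscale} Such calculations
examine particular configurations and are noisy at small $k$. They cannot
decide whether better data would always reveal the restructuring.

The corresponding geometrical problem has a long history. Stuhrmann
observed that the multipole components of a density can be rotated
separately without changing $I(k)$.\cite{Stuhrmann} The resulting density
is in general no longer that of a homogeneous body, and homogeneity is the
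constraint on which shape determination relies.\cite{Svergun} Distinct
homogeneous bodies with equal pair-distance distributions do exist.
Examples are the convex polygons of Mallows and Clark\cite{MC} and the
pairs constructed by Caelli,\cite{Caelli} Jiao {\it et al.},\cite{Jiao} and
Garc\'ia-Pelayo.\cite{GP} Large degeneracies are also known for digitized
and unbounded random media.\cite{Gommes} In the opposite direction, balls
are determined by their distance distribution,\cite{OHara1} and generic
planar polygons are determined within their own class.\cite{Waksman,OHara2}
To our knowledge, neither a continuous deformation of a bounded homogeneous
body at fixed $I(k)$ nor an uncountable family of convex bodies sharing one
$I(k)$ has been given. Nor do we know of a uniqueness proof, among all
shapes, for a non-spherical ellipsoid. Here, we supply all three, together
with explicit bounds for atomistic networks. No simulation is involved.

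Section II sets out the two lemmas on which the invisibility results rest.
In sec.\,III, we treat stepped voids, smooth convex voids, and atomistic
networks, and then prove the uniqueness theorem. Section IV states the
conclusions and their limits.

\section{Analytical Method}

In the two-phase description of SAXS,\cite{Guinier} a void is a bounded
measurable set $K$ of positive volume $V$ in a uniform matrix. Sets that
differ by zero volume are identified, and two voids are called congruent if
they are related by translations, rotations, or reflections. With
$\sinc x=(\sin x)/x$, define
\be
\langle f,g\rangle_k=\iint f({\bf x})\,g({\bf y})\,
\sinc(k|{\bf x}-{\bf y}|)\,d{\bf x}\,d{\bf y}.
\label{form}
\ee
Apart from a fixed contrast factor, the orientationally averaged intensity
is $I_K(k)=\langle 1_K,1_K\rangle_k$, where $1_K$ is the indicator function
of $K$. By Fourier inversion, $I_K$ is equivalent to the distribution of
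distances between points of $K$. It therefore fixes $V$, the radius of
gyration $R_g$, and the diameter $D$, defined as the upper end of the
support of that distribution.

The first lemma is a form of the orthogonality behind Stuhrmann's
ambiguity. Related symmetry arguments appear in
Refs.\,\onlinecite{MC,Caelli}.

\begin{lemma}\label{L1}
Let $1_K=\mu+\sum_j\nu_j$, with convergence in $L^1$. Suppose that $\mu$ is
even and each $\nu_j$ is odd under ${\bf x}\to-{\bf x}$. Suppose also that
rotation by $\pi/2^j$ about the $z$ axis reverses the sign of $\nu_j$. Then
\be
I_K(k)=\langle\mu,\mu\rangle_k+\sum_j\langle\nu_j,\nu_j\rangle_k .
\label{diag}
\ee
\end{lemma}

\begin{proof}
The form (\ref{form}) is continuous on $L^1$ and is unchanged when one
orthogonal map is applied to both arguments. It therefore vanishes if such
a map preserves one argument and reverses the other. For $\mu$ and $\nu_j$,
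use the inversion. For $\nu_i$ and $\nu_j$ with $i<j$, use the rotation by
$\pi/2^i$, which is an even power of the rotation by $\pi/2^j$.
\end{proof}

For a network of $N$ atoms, the truncated structure factor is
\be
S(k)=S_0(k)+\frac1N\sum_{i\ne j}w(r_{ij})\sinc(kr_{ij}).
\label{Sk}
\ee
Here, $S_0$ does not depend on the atomic positions, $0\le w\le1$, and
$w(r)=0$ for $r>R_c$. A step function $w$ gives Eq.\,(1) of
Ref.\,\onlinecite{Source}. Let $n_c$ bound the mean number of neighbors
within $R_c$ in all configurations considered. The second lemma is an
explicit version of the familiar fact that a SAXS curve carries few
independent numbers.\cite{Moore}

\begin{lemma}\label{L2}
Let $\Lambda=k_{\max}R_c$, let $m\ge\Lambda/2$ be an integer, and put
\be
\epsilon_m=\frac{8n_c}{3}\,\frac{(\Lambda/2)^{2m}}{(2m+1)!}.
\label{eps}
\ee
There are functions $c_0,\dots,c_{m-1}$ of the positions, with
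$|c_n|\le2n_c$, such that any two configurations obey
\be
|S(k)-S'(k)|\le2\epsilon_m+\sum_{n<m}|c_n-c_n'|
\label{cheb}
\ee
for $0\le k\le k_{\max}$. The $c_n$ are continuous if $w$ is.
\end{lemma}

\begin{proof}
Write $\sinc(kr)=\int_0^1\cos(krv)\,dv$. The Jacobi--Anger expansion gives
$\sinc(kr)=\sum_n s_n(r)T_{2n}(k/k_{\max})$, where $T_{2n}$ is a Chebyshev
polynomial and
\[
s_n(r)=(2-\delta_{n0})(-1)^n\int_0^1J_{2n}(k_{\max}rv)\,dv .
\]
Set $c_n=N^{-1}\sum_{i\ne j}w(r_{ij})s_n(r_{ij})$. The Bessel bounds
$|J_{2n}(x)|\le1$ and $|J_{2n}(x)|\le(x/2)^{2n}/(2n)!$ give $|c_n|\le2n_c$
and $|c_n|\le2n_c(\Lambda/2)^{2n}/(2n+1)!$. For $n\ge m$, the second bound
falls by a factor of at least four at each step. Hence
$\sum_{n\ge m}|c_n|\le\epsilon_m$, and $|T_{2n}|\le1$ yields
Eq.\,(\ref{cheb}).
\end{proof}

\section{Results and Discussions}

We begin with an ellipsoid $E$ of semi-axes $a<b<c$. Although $E$ has no
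axis of revolution, it has a circular central section. After a rotation
about the middle axis, it is the set
\be
(x+\gamma z)^2+y^2+\kappa^2z^2<b^2,
\label{ell}
\ee
with $\kappa=b^2/(ac)$ and $\gamma=[(b^2/a^2-1)(1-b^2/c^2)]^{1/2}$. Indeed,
the quadratic form on the left has eigenvalues $b^2/a^2$, 1, and $b^2/c^2$.
The void of Ref.\,\onlinecite{Source} has $b=6$~{\AA}, $\kappa=1$, and
$\gamma=3/2$.

In cylindrical coordinates $(s,\theta,z)$, let $Z$ be the ring $|z|<h$,
$|s-b|<\delta$, where
\be
\sqrt{b^2-\kappa^2h^2}-\gamma h>b-\delta>0 .
\label{fit}
\ee
This condition implies $\gamma h<\delta$, and it places the wall of $E$
inside $Z$ whenever $|z|<h$. For $n\ge1$ and angles
$t=(t_0,\dots,t_{n-1})$, let $Z_j$ be the part of $Z$ with
$j\le n|z|/h<j+1$. Define $p_t$ on $Z$ by
\be
p_t=\begin{cases}
\sgn\cos(\theta-t_0)&\text{in }Z_0,\\
\sgn(z)\,\sgn\cos(2^j\theta-t_j)&\text{in }Z_j,\ j\ge1,
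\end{cases}
\ee
and put
\be
K_t=(E\setminus Z)\cup\{{\bf x}\in Z:p_t({\bf x})>0\}.
\ee
In each layer, the wall alternates between the radii $b-\delta$ and
$b+\delta$. Changing $t_j$ moves the steps of one layer around the void
while the rest of the wall stays in place.

\begin{theorem}\label{T1}
The voids $K_t$ are connected, vary continuously with $t$, and differ from
$E$ only within a distance $(h^2+\delta^2)^{1/2}$ of its wall. Their
intensity is independent of $t$ for every $k$. Each is congruent to at most
four members of the family. For $n=1$, the voids with $0\le t_0\le\pi/2$
are mutually non-congruent.
\end{theorem}

\begin{proof}
For $|z|<h$, every horizontal section of $K_t$ is star-shaped about the
axis and contains the disk $s<b-\delta$. By Eq.\,(\ref{fit}), this core
joins the two convex caps $E\cap\{\pm z\ge h\}$, so $K_t$ is connected.
The volume of the symmetric difference of $K_t$ and $K_{t'}$ is
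$O(|t-t'|)$. Every point of $Z$ lies within $(h^2+\delta^2)^{1/2}$ of the
circle $s=b$, $z=0$, which is on the wall of $E$.

Put $\mu=1_{E\setminus Z}+\frac12 1_Z$ and $\nu_j=\frac12p_t1_{Z_j}$, so
that $1_{K_t}=\mu+\sum_j\nu_j$. The inversion
$(\theta,z)\to(\theta+\pi,-z)$ preserves $\mu$. It reverses $\nu_0$ through
the cosine and every other $\nu_j$ through $\sgn z$. Rotation by $\pi/2^j$
reverses $\nu_j$, so Lemma~\ref{L1} applies. Now $\mu$ does not depend on
$t$, and $\nu_j$ depends on it only through a rigid rotation. Every term of
Eq.\,(\ref{diag}) is therefore constant.

The part of the wall of $K_t$ with positive Gaussian curvature is
$\partial E\cap\{|z|>h\}$, since the remainder lies in planes and
cylinders. A congruence between members maps this part onto itself. An
ellipsoid is determined by any open piece of its surface, so the congruence
preserves $E$ and the pair of planes $z=\pm h$. As $E$ is triaxial and
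$\gamma\ne0$, only the identity, $y\to-y$, the inversion, and their product
do so. Different $t$ modulo $2\pi$ give different sets, which proves the
bound of four. For $n=1$, these maps send $t_0$ to $\pm t_0$ and
$\pi\pm t_0$.
\end{proof}

\begin{table}
\caption{\label{TAB1}
Two invisible restructurings based on the ellipsoid with semi-axes 3, 6,
and 12~{\AA}, for $n=1$. Here, $\ell=(h^2+\delta^2)^{1/2}$, and
$v=2\pi b\delta h$ is the volume of silicon relocated as $t_0$ goes from 0
to $\pi/2$. Both rows satisfy Eq.\,(\ref{fit}).}
\begin{tabular}{ccccc}
\hline
$h$ ({\AA}) & $\delta$ ({\AA}) & $\ell$ ({\AA}) & $v$ ({\AA}$^3$) &
$v/V_E$ (\%)\\
\hline\hline
0.8 & 1.3 & 1.53 & 39.2 & 4.3\\
1.2 & 2.0 & 2.33 & 90.5 & 10.0\\
\hline
\end{tabular}
\end{table}

Table~\ref{TAB1} shows the size of the effect. The first example stays
within 1.6~{\AA} of the original wall, the largest displacement reported in
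Ref.\,\onlinecite{Source}. The second stays within 2.8~{\AA}, the
surface-layer thickness used there. In it, the wall advances or recedes by
4~{\AA} along half of the ring, a tenth of the ellipsoid's volume is
relocated, and $I(k)$ does not change at any stage.

The conclusion does not require a dilute sample. If the orientations of the
voids are uniform, independent of each other, and independent of the
positions, then interference between voids involves only the
direction-averaged amplitudes, to which the odd functions $\nu_j$ contribute
nothing. In a dilute sample, one can instead dispense with the symmetry of
$E$. For any $\mu$, the two voids $\mu\pm\sum_j\nu_j$ have a total intensity
equal to twice the right side of Eq.\,(\ref{diag}).

The voids $K_t$ have sharp steps, and one might hope that smoothness and
convexity would remove the ambiguity, or at least make it finite. They do
not.

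\begin{theorem}\label{T2}
Arbitrarily close, in Hausdorff distance, to any centrosymmetric convex
void $K$, there are uncountably many mutually non-congruent convex voids
that have $C^\infty$ walls of positive curvature and the same intensity for
every $k$.
\end{theorem}

\begin{proof}
We first approximate $K$, centered at the origin, by a smooth body with
spherical polar caps. Convolve the squared gauge function of $K$ with a
narrow, even mollifier and add a small multiple of $|{\bf x}|^2$. The result
$F$ is smooth and even, has a positive-definite Hessian, and satisfies
$F(0)<1$, and $\{F\le1\}$ is close to $K$. Take the $z$ axis through a point
of this set farthest from the origin, and let $R$ be slightly less than the
distance of that point. Put $F_1=|{\bf x}|^2/R^2$ and
\[
G=\tfrac12\left[F+F_1+\chi(F-F_1)\right],
\]
where $\chi$ is smooth and convex and $\chi(v)=|v|$ outside a short interval
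about zero. Since $|\chi'|\le1$ and $\chi''\ge0$, the Hessian of $G$ is
positive definite. At $(0,0,\pm R)$ we have $F<F_1=1$, so $G=F_1$ near these
points if the interval is short enough. Thus $\{G\le1\}$ is close to $K$ and
has a smooth wall of positive curvature. Its radial function
$\rho_*({\bf u})$, defined on unit vectors ${\bf u}$, is even and equals $R$
near both poles.

Choose open intervals $H_1,H_2,\dots$ with disjoint closures in $(0,1)$ that
converge to 1, such that $\rho_*=R$ whenever $|u_z|\in H_j$. Let $\phi_j$ be
smooth, odd, positive on $H_j$, and zero outside $\pm H_j$. Set
$o_j=\phi_j(u_z)\cos2^j\theta$, scaled so that its $C^{j+2}$ norm is at most
$2^{-j}\alpha$. For each infinite sequence of signs $\beta_j=\pm1$, consider
the void with radial function
\be
\rho_\beta=\rho_*+\sum_{j\ge1}\beta_j\,o_j .
\ee
The series converges with all its derivatives, and its $C^2$ norm is at most
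$\alpha$. For small $\alpha$, all these voids are therefore smooth and
convex, with positive curvature.

Let $o=\sum_j|o_j|$. At ${\bf x}=r{\bf u}$, the indicator function of the
void is $\mu+\sum_j\beta_j\nu_j$, where
\begin{align*}
\mu&=\tfrac12\left(1_{\{r<\rho_*+o\}}+1_{\{r<\rho_*-o\}}\right),\\
\nu_j&=\tfrac12\sgn(o_j)\,1_{\{|r-R|<|o_j|\}} .
\end{align*}
Lemma~\ref{L1} applies, and the signs drop out of Eq.\,(\ref{diag}).

Each $\nu_j$ is preserved by one nontrivial rotation about the $z$ axis and
reversed by another, so its first moments vanish. All the centroids are thus
at the origin, and a congruence between two members is an orthogonal map. It
carries the odd part of one radial function to that of the other, and hence
preserves $o$. The components of $\{o>0\}$ accumulate only at the poles, so
the map preserves the $z$ axis. It then permutes the four meridians
$\cos2\theta=0$, which leaves at most 16 maps. Since there are uncountably
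many sign sequences, there are uncountably many congruence classes.
\end{proof}

For convex bodies, the distance distribution is equivalent to the
chord-length distribution.\cite{OHara1} Theorem~\ref{T2} thus gives an
uncountable, smooth, three-dimensional counterpart of the Mallows--Clark
pair.

An amorphous network has no exact symmetry, so Lemma~\ref{L1} does not apply
atom by atom. The next result needs no symmetry and holds for any interatomic
potential. Part (a) applies a classical covering argument,\cite{HW} and part
(b) uses counting of the kind that Mandache applied to another inverse
problem.\cite{Mandache} Let $d(X,X')$ be the root-mean-square (RMS) distance
between corresponding surface atoms in configurations $X$ and $X'$.

\begin{theorem}\label{T3}
Let $m$ and $\epsilon_m$ be as in Lemma~\ref{L2}, and let $k\le k_{\max}$.

(a) Let $w$ be continuous, let $X(t)$, $t\in[-1,1]^{m+3}$, be any continuous
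family of configurations, and choose two continuous observables. There is a
path between opposite faces of the cube along which $S(k)$ varies by at most
$3\epsilon_m$ for all such $k$, and both observables vary by less than any
prescribed amount.

(b) Let $X$ be a random configuration such that
${\rm Prob}[d(X,Y)\le d_0]\le q$ for every fixed $Y$. Then $X$ can be paired
with a configuration $X'$ of the same distribution so that
$|S(k)-S'(k)|\le3\epsilon_m$ for all such $k$, while
\be
{\rm Prob}[d(X,X')\le d_0]\le q\left(1+4mn_c/\epsilon_m\right)^m .
\label{twin}
\ee
\end{theorem}

\begin{proof}
(a) The coefficients $c_0,\dots,c_{m-1}$ and the two observables map the cube
continuously into $\mathbb R^{m+2}$. That space has open covers of
arbitrarily small mesh in which no point belongs to more than $m+3$ members.
Take one with mesh below both $\epsilon_m/m$ and the prescribed amount. The
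connected components of the preimages are relatively open and path connected,
and finitely many of them cover the cube. Lebesgue's covering
theorem\cite{HW} states that if no member of a finite open cover of an
$n$-cube meets two opposite faces, then some point lies in $n+1$ members.
With $n=m+3$, one of our components must meet two opposite faces. Choose the
path inside it and apply Eq.\,(\ref{cheb}).

(b) Divide the range of each $c_n$, $n<m$, into bins of width $\epsilon_m/m$.
This sorts the configurations into at most $(1+4mn_c/\epsilon_m)^m$ classes.
Given $X$, draw $X'$ independently from the distribution conditioned on the
class of $X$. Then $X'$ has the distribution of $X$, and Eq.\,(\ref{cheb})
bounds $|S-S'|$. A class of probability $p>0$ contributes at most
$p\,(q/p)=q$ to the left side of Eq.\,(\ref{twin}). Summing over the classes
completes the proof.
\end{proof}

In Ref.\,\onlinecite{Source}, $R_c=30$~{\AA} and the density is
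0.048~{\AA}$^{-3}$, so an atom has about 5400 neighbors within $R_c$. The
stated geometry corresponds to 18 voids and roughly 1900 surface atoms.
Moving these atoms adds at most 3800 to the mean neighbor count, so we may
take $n_c=10^4$. For $k_{\max}=1$~{\AA}$^{-1}$ and $m=30$,
\be
3\epsilon_{30}=8\times10^4\;\frac{15^{60}}{61!}<6\times10^{-9}.
\ee
Part (a) then requires only 33 parameters, such as the coordinates of eleven
surface atoms. At least one of them crosses its whole assigned range, however
large, while the total energy and $R_g$ can be held fixed to any accuracy.

Part (b) shows that near-degeneracy is typical when the ensemble is spread
out. As an illustration, suppose that the 1900 surface atoms undergo
independent isotropic Gaussian displacements of RMS length $u_0$, and take
$d_0=u_0/2$. A standard Gaussian vector ${\bf g}$ in $n$ dimensions satisfies
$\langle e^{-3|{\bf g}-{\bf y}|^2/2}\rangle\le4^{-n/2}$ for every ${\bf y}$.
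With $n=5700$, Markov's inequality allows
$q=(e^{3/4}/4)^{2850}<10^{-787}$. The other factor in Eq.\,(\ref{twin}) is
below $10^{450}$. Except with probability $10^{-337}$, a configuration
therefore has a partner in the same ensemble, more than $u_0/2$ away, whose
structure factor agrees with its own to $6\times10^{-9}$.

It remains to ask whether any non-spherical void is protected from exact
ambiguity. By Theorem~\ref{T2}, every spheroid is a limit of shapes that are
uncountably degenerate. Nevertheless, the following holds with no assumption
of smoothness, convexity, or connectedness on the competing void.

\begin{theorem}\label{T4}
There is a constant $\varepsilon_0>0$ with the following property. Let $P$ be
a prolate spheroid of axial ratio less than $1+\varepsilon_0$, and let $K$ be
any void with the same $V$, $R_g$, and $D$. Then
\be
\int_0^\infty I_K(k)\,dk\le\int_0^\infty I_P(k)\,dk,
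\label{main}
\ee
with equality only if $K$ is congruent to $P$. In particular, $I_K=I_P$
implies that $K$ is congruent to $P$.
\end{theorem}

The proof adapts the multipole analysis used for the stability of the Coulomb
energy of a ball.\cite{FP} We expand about the ellipsoid that matches the
second moments of $K$, which removes the quadrupole term.

\begin{proof}
Scale lengths so that $V=4\pi/3$, and place the centroid of $K$ at the
origin. Define the Coulomb form
\[
C(f)=\iint\frac{f({\bf x})f({\bf y})}{|{\bf x}-{\bf y}|}\,d{\bf x}\,d{\bf y}
=\frac1{2\pi^2}\int\frac{|\hat f({\bf k})|^2}{k^2}\,d{\bf k}.
\]
Then $\sqrt C$ is a norm, and $C(K)\equiv C(1_K)=(2/\pi)\int_0^\infty I_K\,dk$.
The unit ball $B$ has $C_0=32\pi^2/15$. Let
$\Sigma=(5/V)\int_K{\bf x}{\bf x}^{\sf T}d{\bf x}$, whose trace $T=5R_g^2$ is
the same for $K$ and $P$.

Fix $0<\tau<1/2$. Below, the constants in $O(\cdot)$ are absolute. The symbol
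$o(1)$ denotes a quantity that tends to zero, uniformly in $K$, as the axial
ratio of $P$ tends to 1 at fixed $\tau$. Thus $T=3+o(1)$ and $D=2+o(1)$.

{\it Step 1: Ellipsoids.}
Let $E$ have squared semi-axes $\lambda_i$ with product 1. Put
$e_1=\sum_i\lambda_i$, $e_2=\sum_{i<j}\lambda_i\lambda_j$, and
$\Delta(s)=(s^3+e_1s^2+e_2s+1)^{1/2}$. The potential of $E$ is\cite{Chandra}
\be
U({\bf x})=\pi\int_\xi^\infty\Big(1-\sum_i\frac{x_i^2}{\lambda_i+s}\Big)
\frac{ds}{\Delta},
\label{pot}
\ee
where $\xi=0$ inside $E$ and $\sum_ix_i^2/(\lambda_i+\xi)=1$ outside. Inside,
$U$ equals the polynomial $Q=\pi(A_0-\sum_iA_ix_i^2)$, with
$A_0=\int_0^\infty ds/\Delta$ and
$A_i=\int_0^\infty ds/[(\lambda_i+s)\Delta]$. Euler's relation for the
homogeneous function $A_0$ gives $\sum_i\lambda_iA_i=A_0$, and hence
$C(E)=4\pi VA_0/5$.

At fixed $e_1$, this energy is strictly decreasing in $e_2$. For each
$e_1\ge3$, there is one prolate (or spherical) triple
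$(\lambda,\lambda,\lambda^{-2})$ with $\lambda\le1$. A triple with the same
$e_1$ and smaller $e_2$ would consist of the roots of
$(x-\lambda)^2(x-\lambda^{-2})-\zeta x$ for some $\zeta>0$. This polynomial is
negative on $(0,\lambda^{-2}]$, so all three roots would exceed 1, which is
impossible. The prolate spheroid is therefore the unique maximizer of $C(E)$
at fixed $e_1$. Call the maximum $g(e_1)$, so that $C(P)=g(T)$.

Along the prolate family, $e_1=2\lambda+\lambda^{-2}$ and
$e_2=\lambda^2+2/\lambda$, whence $de_2/de_1=\lambda$. As $e_1\to3$,
\be
g'(e_1)=-\frac{2\pi V}{5}\int_0^\infty\frac{s^2+\lambda s}{\Delta^3}\,ds
\;\to\;-\frac{C_0}{15},
\label{slope}
\ee
because $\int_0^\infty s(1+s)^{-7/2}ds=4/15$ and $C_0=8\pi V/5$.

{\it Step 2: The matching ellipsoid.}
Define $\eta$ by $\det\Sigma=(1+\eta)^3$, put $L=[\Sigma/(1+\eta)]^{1/2}$, and
from now on let $E=LB$. Then $\det L=1$ and $e_1=T/(1+\eta)$. Set $f=1_K-1_E$
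and $\sigma({\bf y})=f(L{\bf y})$. The zeroth and first moments of $\sigma$
vanish, and $\int\sigma y_iy_j\,d{\bf y}=\eta V\delta_{ij}/5$. Since
$\sigma\le0$ inside $B$ and $\sigma\ge0$ outside,
\be
\int|\sigma|\,|r^2-1|\,d{\bf y}=\frac{4\pi}{5}\,\eta,\qquad r=|{\bf y}|.
\label{budget}
\ee
Hence $\eta\ge0$, with equality only if $K=E$. From $e_1\ge3$ and $T=3+o(1)$,
we obtain $\eta=o(1)$ and $\lambda_i=1+o(1)$. Equation (\ref{budget}) and
$|\sigma|\le1$ then give $\int|\sigma|\,d{\bf y}=o(1)$.

For $P$ close enough to a sphere, the diameter of $L^{-1}K$ is less than
$2+\tau/2$. If this set had a density point with $r\ge1+\tau$, it would miss
the opposite cap of $B$ of height $\tau/2$, contradicting
$\int|\sigma|\,d{\bf y}=o(1)$. We may therefore assume that $\sigma=0$ for
$r>1+\tau$.

{\it Step 3: The terms up to first order in $f$.}
We have the exact decomposition
\be
C(K)=C(E)+2\!\int\! fQ+2\!\int\! f\,(U-Q)+C(f).
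\label{split}
\ee
The moments of $\sigma$ give $\int fQ=-\pi\eta VA_0/5=-\eta\,C(E)/4$. Also,
$T-e_1=[3+o(1)]\eta$. By Step 1 and Eq.\,(\ref{slope}), the first two terms of
Eq.\,(\ref{split}) add up to at most
\be
\Big(1-\frac\eta2\Big)g(e_1)=C(P)-\Big[\frac3{10}+o(1)\Big]C_0\,\eta .
\label{gain}
\ee
Outside $E$, the definition of $\xi$ implies $\xi\le\lambda_{\max}(r^2-1)$.
Since $\Delta\ge1$, Eq.\,(\ref{pot}) gives $0\le U-Q\le\pi\xi(r^2-1)$ there.
By Eq.\,(\ref{budget}), the third term of Eq.\,(\ref{split}) is $O(\tau)\eta$.

{\it Step 4: The quadratic term.}
The Fourier expression for $C$ gives $C(f)\le\lambda_{\max}C(\sigma)$. Write
$\sigma=\sigma_1+\sigma_2$, where $\sigma_2$ is the part in $r<1-\tau$.
Equation (\ref{budget}) shows that $\int|\sigma_2|=O(\eta/\tau)$. A set of
volume $v$ has potential $O(v^{2/3})$, so
$C(\sigma_2)=O[(\eta/\tau)^{5/3}]=o(1)\,\eta$.

For a unit vector ${\bf u}$, let $\omega_+({\bf u})$ and $\omega_-({\bf u})$
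be the integrals of $|\sigma_1(r{\bf u})|r^2$ over $r>1$ and $r<1$, and put
$\omega=\omega_+-\omega_-$. In the shell $|r-1|\le\tau$, the variable
$v=|r^3-1|/3$ satisfies $|r^2-1|=2v[1+O(\tau)]$. The integral of $2v$ over a
subset of $[0,\infty)$ of length $\omega_\pm$ is at least $\omega_\pm^2$.
Therefore
\be
\int\omega^2d{\bf u}\le\int(\omega_+^2+\omega_-^2)\,d{\bf u}
\le[1+O(\tau)]\frac{4\pi}5\eta .
\label{L2bound}
\ee

Let $\tilde\omega$ be the surface charge of density $\omega$ on the unit
sphere. Then $\sigma_1-\tilde\omega=\nabla\cdot{\bf J}$ for the radial field
with $r^2J=\int_0^r\sigma_1s^2ds$ for $r<1$ and
$r^2J=-\int_r^\infty\sigma_1s^2ds$ for $r>1$. This field vanishes outside the
shell, and $|r^2J|\le\omega_\pm$ on the respective sides of the sphere. By
Plancherel's theorem and Eq.\,(\ref{L2bound}),
\[
C(\sigma_1-\tilde\omega)\le4\pi\int|{\bf J}|^2d{\bf y}=O(\tau)\,\eta .
\]

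Let $\omega_l$ be the component of $\omega$ in spherical harmonics of degree
$l$. For a normalized harmonic $Y$ of degree $l\le2$, the moments in Step 2
give $\int\sigma\,r^lY\,d{\bf y}=0$. Consequently,
\[
\int\omega Y\,d{\bf u}=\int\left[\sigma_1(1-r^l)-\sigma_2r^l\right]Y\,d{\bf y}
=O(\eta/\tau).
\]
Thus $\|\omega_l\|^2=o(1)\,\eta$ for $l\le2$. The multipole expansion now
yields
\[
C(\tilde\omega)=\sum_l\frac{4\pi\|\omega_l\|^2}{2l+1}
\le\frac{4\pi}7\int\omega^2d{\bf u}+o(1)\,\eta .
\]
Since $(4\pi/7)(4\pi/5)=3C_0/14$, the triangle inequality for $\sqrt C$ gives
\be
C(f)\le\Big[\frac3{14}+O(\sqrt\tau)+o(1)\Big]C_0\,\eta .
\label{loss}
\ee

{\it Step 5: Conclusion.}
Insert Eqs.\,(\ref{gain}) and (\ref{loss}) in Eq.\,(\ref{split}), and note
that $3/10-3/14=3/35>1/20$. Choosing first $\tau$ and then $\varepsilon_0$
small enough, we obtain
\be
C(K)\le C(P)-C_0\,\eta/20 .
\label{stab}
\ee
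This proves Eq.\,(\ref{main}). Equality forces $\eta=0$, so $K$ is an
ellipsoid with $e_1=T$. By Step 1, it is congruent to $P$.
\end{proof}

Every change of shape of such a spheroid thus alters at least one of four
numbers: $V$, $R_g$, $D$, or the area under the intensity curve. If the first
three are unchanged, Eqs.\,(\ref{budget}) and (\ref{stab}) show that the area
falls at least in proportion to the volume by which $K$ departs from its
matching ellipsoid, weighted by distance from that ellipsoid's wall.

\section{Conclusions}

The weak response of SAXS to void restructuring seen in simulations of {\asi}
reflects a limitation that better data cannot in general remove. Within the
surface layer of the simulated ellipsoid, a tenth of its volume can be
relocated continuously with no change in the orientationally averaged
intensity at any wave vector. The degeneracy remains uncountable among smooth
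convex voids, and it persists in atomistic networks to an accuracy of
$6\times10^{-9}$ in $S(k)$. In contrast, every restructuring of a nearly
spherical prolate spheroid changes its intensity.

These statements concern what scattering can detect. They do not assert that
annealing follows the paths constructed here. The family of Theorem~\ref{T1}
does not contain the smooth ellipsoid itself, and the path in
Theorem~\ref{T3}(a) need not pass through a prescribed configuration. We have
not evaluated $\varepsilon_0$, and we leave open whether oblate, strongly
elongated, or triaxial ellipsoids are determined by their intensity.

\end{document}
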